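\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\cn{\mathfrak c}
\DeclareMathOperator\Hom{Hom}
\newcommand\X{\mathbf X}

\begin{document}

\title[Gaussian polynomials and their content]{Gaussian polynomials are characterized by their content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13B25, 13A15}
\keywords{content, Gaussian polynomial, locally principal, annihilator, Ohm-Rush algebra}

\begin{abstract}
Let $f$ be a polynomial in any set of indeterminates over a commutative ring $R$, and let $I=\mathfrak c(f)$ be its content. One calls $f$ Gaussian if $\mathfrak c(fg)=\mathfrak c(f)\mathfrak c(g)$ for every polynomial $g$. Over a reduced ring this is known to mean that $I$ is locally principal. We determine the Gaussian polynomials over all rings. The problem is local, and for $R$ quasilocal, $f$ is Gaussian iff there is an element $a\in I$ such that $xI=xaR$ whenever $x,y\in R$ are incomparable under divisibility modulo $(0:I)$. In particular, the Gaussian property depends only on $I$, and it forces $I^2$ to be locally principal. We also find all Noetherian local rings over which every Gaussian polynomial has principal content.
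\end{abstract}

\maketitle

All rings in this note are commutative with unity. Let $R$ be a ring and let $\X$ be a nonempty set of indeterminates. The coefficients of a polynomial $f\in R[\X]$ generate an ideal $\cn(f)$ of $R$, the {\em content} of $f$. For every $g\in R[\X]$ we have
\[ \cn(fg)\subseteq\cn(f)\cn(g), \]
and $f$ is called {\em Gaussian} if this inclusion is an equality for every $g$. A polynomial with locally principal content is Gaussian, as Tsang showed in her thesis \cite{T}. The converse fails in general: over a quasilocal ring whose maximal ideal has square zero, every polynomial is Gaussian.

For integral domains the converse was a conjecture of Kaplansky and Tsang. After the work of Glaz and Vasconcelos \cite{GV} and of Heinzer and Huneke \cite{HH}, it was proved by Loper and Roitman \cite[Theorem 4]{LR} for all rings that are locally domains. They conjectured that their theorem extends to reduced rings and to any number of indeterminates. In one indeterminate, Lucas proved the converse when $\cn(f)$ has zero annihilator \cite{L1} and when $R$ is reduced \cite{L2}. It also holds over approximately Gorenstein local rings \cite{HH}. Epstein and Shapiro \cite{ES} carried results of \cite{HH} over to several indeterminates, and to more general algebras, over locally Noetherian rings.

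Each of these theorems gives a hypothesis under which a Gaussian polynomial has locally principal content. They do not describe the Gaussian polynomials whose content is not locally principal. Glaz and Vasconcelos point out in the introduction to \cite{GV} that the Gaussian property might depend on the chosen generators of the content, and even on their order. To our knowledge, this possibility has not been excluded for general rings.

Here we characterize Gaussian polynomials with no hypothesis on the ring, on the polynomial or on the number of indeterminates. Since content commutes with localization, $f$ is Gaussian iff it is Gaussian over $R_M$ for all maximal ideals $M$, so it suffices to treat a quasilocal ring $R$. Call two elements of $R$ {\em incomparable modulo} an ideal $L$ if neither of their images in $R/L$ divides the other. We prove that a polynomial with content $I$ is Gaussian iff there is an element $a\in I$ such that
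\[ xI=xaR\quad\text{whenever $x,y\in R$ are incomparable modulo $(0:I)$} \]
(Theorem \ref{main}). We also obtain $I=aR+(I\cap(0:I))$ for a suitable $a$. This contains the theorem of Loper and Roitman, both of their conjectures, and the two theorems of Lucas (Corollary \ref{conseq}). For Noetherian local rings, we replace the sufficient condition ``approximately Gorenstein'' of \cite{HH,ES} by a necessary and sufficient one (Corollary \ref{noeth}).

Our method is to map the products $IJ$ to the residue field, where the Gaussian property becomes the statement that certain bilinear forms have rank at most one. This is related to the use of duality over Artinian Gorenstein quotients in \cite{HH}, but it needs no chain condition. The test polynomial in Proposition \ref{rank} plays the role that $f(-X)$ plays in \cite{LR}. From the rank condition we derive a dichotomy (Lemmas \ref{dichotomy} and \ref{single}) and then a cancellation law (Lemma \ref{cancel}).

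Until Theorem \ref{main}, $R$ is quasilocal with maximal ideal $M$ and residue field $k$, and a bar denotes reduction modulo $M$. For a finitely generated ideal $L$, put $L^*=\Hom_R(L,k)$ and $\nu(L)=\dim_kL/ML$. By Nakayama's Lemma, every ideal properly contained in $L$ is killed by some nonzero $\lambda\in L^*$. If $\lambda\in L^*$ and $h\in LR[\X]$, let $h^\lambda\in k[\X]$ be the result of applying $\lambda$ to the coefficients of $h$. Then
\begin{gather}
\Big(\sum c_ih_i\Big)^\lambda=\sum\lambda(c_i)\bar h_i\qquad(c_i\in L,\ h_i\in R[\X]),\label{linear}\\
h^\lambda=0\iff\lambda(\cn(h))=0.\label{kernel}
\end{gather}

Let $I$ and $J$ be finitely generated ideals and let $\lambda\in(IJ)^*$. For $x\in J$ define $\lambda_x\in I^*$ by $\lambda_x(a)=\lambda(ax)$. We say that $I$ is {\em thin} if, for all such $J$ and $\lambda$, any two of the functionals $\lambda_x$ are linearly dependent over $k$. In other words, the bilinear form induced by $(a,x)\mapsto\lambda(ax)$ on $I/MI\times J/MJ$ always has rank at most one.

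\begin{prop}\label{rank}
Let $R$ be quasilocal, let $f\in R[\X]$, and let $I=\cn(f)$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $f$ is Gaussian.
\item[(ii)] $\cn(fg)=\cn(f)\cn(g)$ for every $g\in R[\X]$ all of whose monomials occur in $f$.
\item[(iii)] $I$ is thin.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii).

$[\text{(ii)}\implies\text{(iii)}]$

Suppose that $\lambda\in(IJ)^*$ and $x,y\in J$ are such that $\lambda_x$ and $\lambda_y$ are linearly independent. Put $p=f^{\lambda_x}$ and $q=f^{\lambda_y}$. By \eqref{kernel}, the $k$-linear map $\mu\mapsto f^\mu$ is injective on $I^*$, so $p$ and $q$ are linearly independent over $k$. Lift them to polynomials $P,Q\in R[\X]$ whose monomials occur in $f$, and let
\[ g=xQ-yP. \]
For every nonzero $\sigma\in(xR+yR)^*$ we have $g^\sigma=\sigma(x)q-\sigma(y)p\ne0$. Hence $\cn(g)=xR+yR$, and so $\lambda$ does not vanish on $\cn(f)\cn(g)$. On the other hand, \eqref{linear} gives
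\[ (fg)^\lambda=pq-qp=0, \]
so $\lambda$ vanishes on $\cn(fg)$. This contradicts (ii).

$[\text{(iii)}\implies\text{(i)}]$

Let $g\in R[\X]$ and $J=\cn(g)$, and let $\lambda\in(IJ)^*$ be nonzero. As $I$ is thin, there are nonzero $\mu\in I^*$ and $\sigma\in J^*$ with $\lambda(ax)=\mu(a)\sigma(x)$ for all $a\in I$ and $x\in J$. By \eqref{linear}, $(fg)^\lambda=f^\mu g^\sigma$. Both factors are nonzero by \eqref{kernel}, and $k[\X]$ is a domain. Thus no nonzero $\lambda\in(IJ)^*$ kills $\cn(fg)$, and $\cn(fg)=IJ$.
\end{proof}

The next lemma is the classical description of the linear spaces of matrices of rank at most one, in the form that we need.

\begin{lemma}\label{dichotomy}
Let $I$ be a thin ideal, and let $J$ be a finitely generated ideal with $IJ\ne0$. Then at least one of the following holds:
\begin{enumerate}
\item[(A)] There is a nonzero $\mu\in I^*$ such that $(\ker\mu)J\subseteq MIJ$.
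\item[(B)] There is a nonzero $\sigma\in J^*$ such that $(\ker\sigma)I\subseteq MIJ$.
\end{enumerate}
In case {\rm(A)}, $IJ=aJ$ for each $a\in I$ with $\mu(a)\ne0$. In case {\rm(B)}, $IJ=zI$ for each $z\in J$ with $\sigma(z)\ne0$.
\end{lemma}

\begin{proof}
The bilinear forms attached to the elements of $(IJ)^*$ make up a nonzero vector space, each nonzero member of which is a product $\mu\otimes\sigma$ with $\mu\in I^*$ and $\sigma\in J^*$. If $\mu\otimes\sigma$ and $\mu'\otimes\sigma'$ are two nonzero members, then $\mu,\mu'$ are proportional or $\sigma,\sigma'$ are proportional, since otherwise the sum has rank two.

If all the first factors are proportional to one functional $\mu$, then every element of $(IJ)^*$ kills $(\ker\mu)J$, and (A) holds. Otherwise there are nonzero members $\mu\otimes\sigma$ and $\mu'\otimes\sigma'$ with $\mu,\mu'$ independent, and therefore with $\sigma,\sigma'$ proportional. The first factor of any nonzero member is independent of $\mu$ or of $\mu'$, so its second factor is proportional to $\sigma$. Thus (B) holds.

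If (A) holds and $\mu(a)\ne0$, then $I=aR+\ker\mu$. Hence $IJ=aJ+MIJ$, and $IJ=aJ$ by Nakayama's Lemma. Case (B) is symmetric.
\end{proof}

This already gives the theorem of Loper and Roitman. Indeed, if $J=I$ and $I^2\ne0$, then (A) and (B) coincide and yield $I^2=a^2R+MI^2$. So $I^2$ is principal, and $I$ is invertible if $R$ is a domain. For general rings we must show that in case (A) the equality $IJ=aJ$ holds for each element of $J$ separately.

\begin{lemma}\label{single}
In case {\rm(A)} of Lemma \ref{dichotomy}, we have $zI=zaR$ for all $z\in J$ and all $a\in I$ with $\mu(a)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $zI\ne zaR$. Choose a nonzero element of $(zI)^*$ that kills $za$, and extend it to a homomorphism $\varphi\colon R\to E$, where $E$ is the injective hull of the $R$-module $k$. Since $I$ is not the union of two proper submodules, there is an element $b\in I$ with $\mu(b)\ne0$ and $\varphi(zb)\ne0$. We claim that for $w\in J$,
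\begin{equation}\label{claim}
\varphi(wb)=0\implies\varphi(wI)=0.
\end{equation}

Assume that $\varphi(wb)=0$ but $\varphi(wI)\ne0$. If $a_1,\dots,a_r$ generate $I$, then $e=(\varphi(wa_1),\dots,\varphi(wa_r))$ is a nonzero element of $E^r$. As $k^r$ is essential in $E^r$, we have $0\ne te\in k^r$ for some $t\in R$. Therefore $\varphi$ maps $I(zR+twR)$ into $k$. Let $\lambda$ be its restriction to this ideal. Then
\[ \lambda_{tw}\ne0,\qquad\lambda_{tw}(b)=0,\qquad\lambda_z(b)\ne0. \]
So $\lambda_z$ and $\lambda_{tw}$ are linearly independent, although $I$ is thin. This proves \eqref{claim}.

By Lemma \ref{dichotomy}, $IJ=aJ=bJ$. In view of \eqref{claim}, the rule
\[ \varphi(wb)\longmapsto\varphi(wa)\qquad(w\in J) \]
defines a surjective endomorphism of the module $\varphi(IJ)$. A surjective endomorphism of a finitely generated module is injective, by a theorem of Vasconcelos \cite[Theorem 2.4]{M}. But this one sends $\varphi(zb)\ne0$ to $\varphi(za)=0$, a contradiction.
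\end{proof}

\begin{lemma}\label{cancel}
Let $I$ be a thin ideal, and let $x,y\in R$. If $yI\subseteq xI$, then $y\in xR+(0:I)$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $(x,y)$ with $n=\nu(xI)$ as small as possible. Then $yI\ne0$, so $n\ge1$. Order a set of generators $a_1,\dots,a_r$ of $I$ so that $xa_1,\dots,xa_n$ generate $xI$. After subtracting combinations of $a_1,\dots,a_n$ from the other generators, we have $xa_i=0$ for $i>n$. Write
\begin{equation}\label{matrix}
ya_i=\sum_{j=1}^ns_{ij}xa_j\qquad(1\le i\le r)
\end{equation}
with $s_{ij}\in R$. Since $(x,y-s_{11}x)$ is also a counterexample, we may assume that $s_{11}=0$. Let $L\subseteq xR$ be the ideal generated by all the elements $s_{ij}x$, and let $J=L+yR$. By \eqref{matrix}, $IJ=IL$, and this ideal is nonzero. We apply Lemma \ref{dichotomy} to $J$.

In case (A), Lemma \ref{single} provides an element $a\in I$ such that $zI=zaR$ for all $z\in J$. In particular $IL=aL$, so $ya=wa$ for some $w\in L$. Then
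\[ (y-w)I=(y-w)aR=0, \]
and $y\in xR+(0:I)$, a contradiction.

In case (B), we have $\sigma(L)\ne0$ because $IL=IJ\not\subseteq MIJ$. Choose $z\in L$ with $\sigma(z)=1$. Then $yI\subseteq IJ=zI$ and $z\in xR$, so $(z,y)$ is a counterexample, and $\nu(zI)\ge n$. Since $za_i=0$ for $i>n$, the classes $v_i$ of the elements $za_i$ in $zI/MzI$ vanish for $i>n$, and $v_1,\dots,v_n$ is a basis of this space. For $w\in J$, the class of $wa_i$ is $\sigma(w)v_i$, by (B). Thus \eqref{matrix} becomes
\[ \sigma(y)v_i=\sum_{j=1}^n\sigma(s_{ij}x)v_j\qquad(1\le i\le r). \]
Taking $i=1$ we get $\sigma(y)=\sigma(s_{11}x)=0$. It follows that $\sigma(s_{ij}x)=0$ for all $i$ and $j$. So $\sigma(L)=0$, again a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be any ring, let $f\in R[\X]$, and let $I=\cn(f)$. Then $f$ is Gaussian iff for each maximal ideal $M$ of $R$ there is an element $a\in I_M$ such that
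\[ xI_M=xaR_M \]
whenever $x,y\in R_M$ are incomparable modulo $(0:I_M)$.
\end{theorem}

\begin{proof}
Both conditions are local, so let $R$ be quasilocal. The case $I=0$ is trivial. By Proposition \ref{rank}, we have to show that a nonzero finitely generated ideal $I$ is thin iff it contains an element $a$ as in the statement.

$[\implies]$

Let $a_1,\dots,a_r$ generate the thin ideal $I$. Suppose that none of them has the required property. Then for each $i$ there are elements $x_i,y_i$, incomparable modulo $(0:I)$, with $x_iI\ne x_ia_iR$. Let
\[ J=(x_1,y_1,\dots,x_r,y_r). \]
We have $IJ\ne0$, so Lemma \ref{dichotomy} applies. In case (A), $\mu(a_i)\ne0$ for some $i$, and then $x_iI=x_ia_iR$ by Lemma \ref{single}, a contradiction. In case (B), $\sigma(z)\ne0$ for some $i$ and some $z\in\{x_i,y_i\}$, so $IJ=zI$. By Lemma \ref{cancel}, $z$ divides both $x_i$ and $y_i$ modulo $(0:I)$, which is also a contradiction.

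$[\Longleftarrow]$

Let $a$ be as in the statement. Suppose that $\lambda_x$ and $\lambda_y$ are linearly independent for some finitely generated ideal $J$, some $\lambda\in(IJ)^*$ and some $x,y\in J$. A nontrivial linear combination of $\lambda_x$ and $\lambda_y$ vanishes at $a$. Interchanging $x$ and $y$ if necessary, and adding a multiple of $y$ to $x$, we may assume that $\lambda_x(a)=0$. If $(y-tx)I=0$ with $t\in R$, then $\lambda_y=\bar t\lambda_x$, which is impossible, and the same applies with $x$ and $y$ interchanged. Hence $x$ and $y$ are incomparable modulo $(0:I)$. Therefore $xI=xaR$, and so $\lambda_x=0$, a contradiction.
\end{proof}

The proof shows that $a$ can be chosen among the coefficients of $f$. We now collect the consequences that hold over every ring.

\begin{cor}\label{conseq}
Let $R$ be any ring, let $f\in R[\X]$, and let $I=\cn(f)$.
\begin{enumerate}
\item
If $f$ is Gaussian, then so is every polynomial over $R$ with content $I$, in any set of indeterminates.
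\item
If $\cn(fg)=\cn(f)\cn(g)$ for every $g$ all of whose monomials occur in $f$, then $f$ is Gaussian. In particular, it suffices to test the polynomials $g$ with $\deg g\le\deg f$.
\item
If $f$ is Gaussian, then for each maximal ideal $M$ there is an element $a\in I_M$ such that
\[ I_M=aR_M+\big(I\cap(0:I)\big)_M\quad\text{and}\quad I_M^2=a^2R_M. \]
\item
If $I\cap(0:I)=0$, then $f$ is Gaussian iff $I$ is locally principal. This applies whenever $R$ is reduced or $(0:I)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The criterion of Theorem \ref{main} involves only $I$.

(2) By clearing denominators we see that condition (ii) of Proposition \ref{rank} holds over each $R_M$.

(3) Since $I$ is finitely generated, its annihilator localizes, and we may take $R$ to be quasilocal. If $I^2=0$, let $a=0$. Otherwise Lemma \ref{dichotomy} with $J=I$ gives $I^2=aI$ for some $a\in I$. By Lemma \ref{cancel}, $I\subseteq aR+(0:I)$, and both equalities follow.

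(4) One implication follows from (3), and the other from Theorem \ref{main}. Note that the ideal $I\cap(0:I)$ has square zero.
\end{proof}

The degree bound in (2) was obtained in \cite{HH} for regular polynomials over locally Noetherian rings. The conclusion of (3) is familiar from Tsang's description of the quasilocal rings over which {\em all} polynomials are Gaussian (see \cite{T,BG}); here only $f$ is assumed to be Gaussian.

Over a Noetherian ring the criterion takes a simpler form. The Artinian case of part (3) below is known (see \cite{HH} and \cite[Theorem 3.5 and Proposition 3.6]{ES}). By a DVR we mean a local principal ideal domain that is not a field.

\begin{cor}\label{noeth}
Let $(R,M)$ be a Noetherian local ring.
\begin{enumerate}
\item
A nonzero polynomial with content $I$ is Gaussian iff either $R/(0:I)$ is a principal ideal ring, or there is an element $a\in I$ such that $xI=xaR$ for all $x\in M$.
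\item
If $R$ has positive depth, then a polynomial with content $I$ is Gaussian iff either $I$ is principal, or $I\cong(R/P)^n$ for some $n\ge2$ and some prime $P$ such that $R/P$ is a DVR.
\item
Every Gaussian polynomial over $R$ has principal content iff either $R$ is Artinian and Gorenstein, or $R$ has positive depth and has no ideal isomorphic to $(R/P)^2$ with $R/P$ a DVR.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $A=R/(0:I)$. The ideals of a local principal ideal ring form a chain, and a unit is comparable with every element. So each of the two conditions is sufficient, by Theorem \ref{main}.

Conversely, let $a$ be as in that theorem, and assume that $A$ is not a principal ideal ring. Then $MA$ is not principal. Choose $y_1,y_2\in M$ whose images are part of a minimal generating set of $MA$. They are incomparable modulo $(0:I)$, so $y_1I=y_1aR$. Let $x\in M$. If $x$ and $y_1$ are incomparable modulo $(0:I)$, then $xI=xaR$. Otherwise $xA\subseteq y_1A$, since the image of $y_1$ is not in $M^2A$. In this case $xI=xaR$ follows from $y_1I=y_1aR$.

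(2) The condition is sufficient by (1). Conversely, let $I$ be the nonprincipal content of a Gaussian polynomial, and let $x\in M$ be a nonzerodivisor. Then $xI\ne xaR$ for all $a\in I$, so $A=R/(0:I)$ is a principal ideal ring by (1). Since $x$ is a nonzerodivisor on $I$, it is a nonzerodivisor on $A$. Hence $A$ is a DVR, and $I$ is a torsion-free, therefore free, $A$-module.

(3) Every ideal of $R$ is the content of a polynomial, so the case of positive depth follows from (2). Assume that $R$ has depth zero, and choose $s\ne0$ with $Ms=0$.

Suppose that $aR\cap sR=0$ for some $a\ne0$. Then the ideal $I=aR\oplus sR$ is not principal, while $xI=xaR$ for all $x\in M$. By (1), any polynomial with content $I$ is Gaussian. Also, $R$ is not an Artinian Gorenstein ring, since its zero ideal is reducible.

Suppose instead that every nonzero ideal contains $s$. By Krull's Intersection Theorem $M$ is nilpotent, so $R$ is Artinian with socle $sR\cong k$. That is, $R$ is Gorenstein, and so it is self-injective. If $I$ is not principal, there are two linearly independent homomorphisms $I\to sR$, and they are given by multiplication by elements $x,y\in R$. Then $I(xR+yR)=sR$, and an isomorphism $\lambda\colon sR\to k$ shows that $I$ is not thin. By Proposition \ref{rank}, $I$ is not the content of a Gaussian polynomial.
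\end{proof}

In the examples $k$ is any field, and $A\ltimes N$ denotes the idealization of an $A$-module $N$, that is, the ring $A\oplus N$ in which $N^2=0$. For earlier examples on Gaussian polynomials over rings with zero divisors, see \cite{HH,BM}.

\begin{example}[cf. Corollary \ref{conseq} (2)]
The degree bound cannot be lowered. Let $R=k[s,t]$ and $f=s+tX^n$ with $n\ge1$. If $\deg g<n$, then $sg$ and $tX^ng$ have no monomial in common, so $\cn(fg)=\cn(f)\cn(g)$. But $f$ is not Gaussian, since $(s,t)$ is not locally principal.
\qed
\end{example}

\begin{example}[cf. Corollary \ref{noeth} (3)]
Let $D$ be a one-dimensional Noetherian local domain, and let $R=D\ltimes D^2$. This ring has depth one, and its only nonmaximal prime is $P=0\oplus D^2\cong(R/P)^2$. Let $f=e_1+e_2X$, where $e_1,e_2$ is a basis of $D^2$. Then $\cn(f)=P$, and $f$ is Gaussian iff $D$ is a DVR. Since $P^2=0$ for every $D$, the necessary condition in Corollary \ref{conseq} (3) is not sufficient.

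For $D=k[[t^2,t^3]]$, every Gaussian polynomial over $R$ has principal content. Yet $R$ is neither reduced nor approximately Gorenstein. Indeed, by \cite[Theorem 1.6]{Ho}, a complete approximately Gorenstein local ring $R$ has no ideal isomorphic to $(R/P)^2$ with $P$ prime and $\dim R/P=1$.
\qed
\end{example}

\begin{example}
The second alternative in Corollary \ref{noeth} (1) holds if $I=aR+(I\cap(0:M))$, but it cannot be replaced by this condition.

Let $A=k[s,t]/(t^2,s^3,s^2t)$, which has the basis $1,s,t,s^2,st$. Let $N$ be the $A$-module with underlying space $Aa\oplus kb$, where $Aa$ is free of rank one, $sb=0$ and $tb=sta$. Let $R=A\ltimes N$ and $f=a+bX$. Then $I=\cn(f)=N$ needs two generators, and $R/(0:I)=A$ is not a principal ideal ring.

Let $x\in M$, and write its image in $A$ as $\alpha s+\beta t+h$ with $\alpha,\beta\in k$ and $h\in(s,t)^2$. Then $xb=\beta sta$. This equals $\beta\alpha^{-1}txa$ if $\alpha\ne0$, and it equals $sxa$ if $\alpha=0$. Hence $xI=xaR$, and $f$ is Gaussian.

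Now let $ra+\gamma b$ be killed by $M$, where $r\in A$ and $\gamma\in k$. Multiplying by $s$ we get $r\in(s,t)^2$, and then multiplying by $t$ we get $\gamma=0$. Thus $I\cap(0:M)\subseteq MI$, and $I$ is not principal modulo $I\cap(0:M)$.
\qed
\end{example}

Finally, the results are not confined to polynomials. An $R$-algebra $S$ is an {\em Ohm-Rush algebra} if for each $f\in S$ there is a smallest ideal $\cn(f)$ of $R$ with $f\in\cn(f)S$ (see \cite{OR,ES}). This ideal is necessarily finitely generated, the inclusion $\cn(fg)\subseteq\cn(f)\cn(g)$ holds, and Gaussian elements of $S$ are defined as before.

\begin{theorem}\label{algebras}
Let $R$ be any ring, and let $S$ be a flat Ohm-Rush $R$-algebra such that $MS$ is prime for each maximal ideal $M$ of $R$. Then Theorem \ref{main}, parts {\rm(3)} and {\rm(4)} of Corollary \ref{conseq}, and parts {\rm(1)} and {\rm(2)} of Corollary \ref{noeth} hold for elements of $S$ in place of polynomials.
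\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{OR}, $S_M$ is an Ohm-Rush $R_M$-algebra in which $f/u$ has content $\cn(f)_M$, for $f\in S$ and $u\in R\smallsetminus M$. So we may take $R$ to be quasilocal. For a finitely generated ideal $L$, flatness identifies $LS$ with $L\otimes_RS$. For $\lambda\in L^*$ and $h\in LS$, define
\[ h^\lambda=(\lambda\otimes1)(h)\in S/MS. \]
Then \eqref{linear} holds with $h_i\in S$. The kernel of $\lambda\otimes1$ is $(\ker\lambda)S$, which gives \eqref{kernel}. Since $S/MS$ is a domain, the proof of Proposition \ref{rank}, with arbitrary lifts $P,Q\in S$, shows that $f\in S$ is Gaussian iff $\cn(f)$ is thin. The proofs of the listed statements use the Gaussian property only through this equivalence.
\end{proof}

Theorem \ref{algebras} applies to the algebra of any torsion-free cancellative commutative monoid over any ring, and to the power series ring $R[[X_1,\dots,X_n]]$ over any Noetherian ring $R$. In both cases the content is the ideal generated by the coefficients. Gaussian power series were characterized in \cite{ES} under the additional assumption that $R$ is locally approximately Gorenstein.

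\begin{thebibliography}{99}

\bibitem{BM}
C. Bakkari and N. Mahdou, {\em On Gaussian polynomials and content ideal}, Beitr\"age Algebra Geom. {\bf 50} (2009), 425--431.

\bibitem{BG}
S. Bazzoni and S. Glaz, {\em Gaussian properties of total rings of quotients}, J. Algebra {\bf 310} (2007), 180--193.

\bibitem{ES}
N. Epstein and J. Shapiro, {\em Gaussian elements of a semicontent algebra}, J. Pure Appl. Algebra {\bf 222} (2018); arXiv:1708.02364.

\bibitem{GV}
S. Glaz and W. V. Vasconcelos, {\em The content of Gaussian polynomials}, J. Algebra {\bf 202} (1998), 1--9.

\bibitem{HH}
W. Heinzer and C. Huneke, {\em Gaussian polynomials and content ideals}, Proc. Amer. Math. Soc. {\bf 125} (1997), 739--745.

\bibitem{Ho}
M. Hochster, {\em Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. {\bf 231} (1977), 463--488.

\bibitem{LR}
K. A. Loper and M. Roitman, {\em The content of a Gaussian polynomial is invertible}, Proc. Amer. Math. Soc. {\bf 133} (2005), 1267--1271. References are to arXiv:math/0309195.

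\bibitem{L1}
T. G. Lucas, {\em Gaussian polynomials and invertibility}, Proc. Amer. Math. Soc. {\bf 133} (2005), 1881--1886.

\bibitem{L2}
T. G. Lucas, {\em The Gaussian property for rings and polynomials}, Houston J. Math. {\bf 34} (2008), 1--18.

\bibitem{M}
H. Matsumura, {\em Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{OR}
J. Ohm and D. E. Rush, {\em Content modules and algebras}, Math. Scand. {\bf 31} (1972), 49--68.

\bibitem{T}
H. Tsang, {\em Gauss' lemma}, Ph.D. thesis, University of Chicago, 1965.

\end{thebibliography}

\end{document}
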